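\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbf{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title{A Short Proof of Greenblatt's Uniform Fourier Decay Estimates for Singular Densities on Surfaces in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Background and Theorem Statements}

This paper concerns the Fourier transform of a measure that is carried by a real-analytic surface in $\R^3$ and whose density may be singular. In local coordinates the transform is
\begin{equation}
T(\lambda_1,\lambda_2,\lambda_3)=\int_{\R^2}e^{i\lambda_1S(x,y)+i\lambda_2x+i\lambda_3y}\,g(S(x,y))\,K(x,y)\,dx\,dy. \label{T}
\end{equation}
The surface is the graph of $S$, a real-analytic function that vanishes at the origin to finite order $o\ge2$. The factors $g$ and $K$ are $C^1$ on $\R-\{0\}$ and $\R^2-\{(0,0)\}$ respectively, and for some $A>0$ and real $\alpha,\beta$ they satisfy
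\begin{equation}
\begin{aligned}
|g(z)|&\le A|z|^{\alpha}, & |g'(z)|&\le A|z|^{\alpha-1},\\
|K(x,y)|&\le A(x^2+y^2)^{\beta/2},\qquad & |\nabla K(x,y)|&\le A(x^2+y^2)^{(\beta-1)/2}.
\end{aligned}\label{gK}
\end{equation}
The only restriction on the exponents is that the measure
\[ d\mu=|S(x,y)|^{\alpha}(x^2+y^2)^{\beta/2}\,dx\,dy \]
be finite near the origin.

For smooth densities, Varchenko [V] found the decay rate of $T(\lambda_1,0,0)$, and Karpushkin's theorem [K] shows that the same rate holds uniformly in $\lambda_2$ and $\lambda_3$. For smooth phases see [Du], [IKeM] and [IM]. Weighted integrals without the linear terms are studied in [PrY].

Uniform estimates for the densities \eqref{gK} are due to Greenblatt [G3]. His proof applies the resolution of singularities algorithm of [G1] and [G2] to $S$. It then subdivides the hardest of the resulting regions according to the zeroes of an associated polynomial, and at each multiple zero it runs the algorithm again on a rescaled second derivative. A two-stage resolution also appears in [G4]. The recent paper [G5] uses the algorithm for densities built from several real-analytic functions, and reaches decay exponents up to $\frac13$. Here we prove the full theorem of [G3] using only the Puiseux factorization and the one-dimensional Van der Corput lemma.

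Write $E_r$ for the open disk of radius $r$ about the origin. We check in Lemma \ref{growth} that there are $\delta>0$ and $d\in\{0,1\}$ such that, for every small $r$ and some $C_r,C_r'>0$,
\begin{equation}
C_r\,\epsilon^{\delta}|\ln\epsilon|^d\le\mu\big(E_r\cap\{|S|<\epsilon\}\big)\le C_r'\,\epsilon^{\delta}|\ln\epsilon|^d\qquad(0<\epsilon<\tfrac12). \label{sub}
\end{equation}
Throughout, we put
\[ \gamma=\frac13+\frac1{3o}\le\frac12. \]

\begin{theorem}[Greenblatt]\label{main}
There are $r,C>0$, depending only on $S$, $\alpha$ and $\beta$, such that the following hold for all $\lambda\in\R^3$ whenever $K$ is supported in $E_r$.

\noindent{\bf a)} If $\delta<\gamma$, then $|T(\lambda)|\le CA^2(1+|\lambda_1|)^{-\delta}(\ln(2+|\lambda_1|))^{d}$.

\noindent{\bf b)} If $\delta>\gamma$, then $|T(\lambda)|\le CA^2(1+|\lambda_1|)^{-\gamma}$.

\noindent{\bf c)} If $\delta=\gamma$, then $|T(\lambda)|\le CA^2(1+|\lambda_1|)^{-\gamma}(\ln(2+|\lambda_1|))^{d+1}$.
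\end{theorem}

The arXiv version of [G3] writes $\ln(1+|\lambda_1|)$. This is equivalent for $|\lambda_1|\ge1$, and must be read as above near $\lambda_1=0$, where it vanishes. All three parts follow from one inequality, which is also implicit in [G3].

\begin{theorem}\label{key}
There is $C=C(S,\alpha,\beta)$ such that, if $r$ is small enough and $K$ is supported in $E_r$, then
\begin{equation}
|T(\lambda)|\le CA^2\int_{E_{3r}}\min\big(1,|\lambda_1S|^{-\gamma}\big)\,d\mu. \label{keyeq}
\end{equation}
\end{theorem}

The proof never reduces $S$ to a monomial. We assign each point to the nearest root curve $y=\phi(x)$ of $S\,S_{yy}$ and expand $S$ to first order in the distance $u$ from that curve, as $F_0(x)+uF_1(x)+R(x,u)$. Each of the three terms has its own derivative test: $\partial_x^2$ or $\partial_x^3$ for the first, $\partial_x\partial_u$ for the second, and $\partial_u^2$ for the third. The upper bounds for the last two terms stay valid beyond the set of points assigned to the curve. So on each dyadic $x$-interval we can treat the region where $F_0$ dominates as a single rectangle, however many other root curves cross it. These two observations are the contribution of this paper, and they replace both resolutions of singularities in [G3].

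The other ingredients are known. Decompositions along Puiseux roots are used in [PS], [PSSt] and [Pr], and sorting points by the nearest root is a standard device for polynomials; see for instance [DeW]. From [G3] we take the alternative between second and third derivatives in Lemma \ref{base}, the mixed derivative argument in Case 2 of Section 4, and the balancing in Case 3 that produces $\gamma$. All three are proved below, and no result of [G1]--[G5] is assumed.

We write $a\lesssim b$ or $a=O(b)$ for $|a|\le Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$. Constants depend only on $S$, $\alpha$ and $\beta$, except that they may also depend on $r$ when we prove or apply \eqref{sub}.

\section{The Puiseux factorization and some consequences}

By a \emph{Puiseux series} we mean a convergent power series in $x^{1/N}$, for some positive integer $N$, with complex coefficients and with $x\ge0$ small. If such a series $f$ has leading exponent $p$, termwise differentiation gives
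\begin{equation}
|f(x)|\sim x^p,\qquad \lim_{x\to0^+}\frac{x^kf^{(k)}(x)}{f(x)}=p(p-1)\cdots(p-k+1). \label{pui}
\end{equation}
In particular $x^k|f^{(k)}|\lesssim|f|$ for each fixed $k$, and $|f(x)|\sim|f(x')|$ when $x\sim x'$. These last two facts also hold if $f\equiv0$.

We use the following classical combination of the Weierstrass preparation theorem and Puiseux's theorem (see [BKn], Sections 8.2--8.3). \emph{If $f(x,y)$ is real-analytic near the origin and $f(0,y)$ vanishes to finite order $n\ge0$ at $y=0$, then for small $x\ge0$ and $|y|$ one has $f=U\prod_{j=1}^n(y-y_j(x))$. Here $U$ is real-analytic with $U(0,0)\ne0$, and the $y_j$ are Puiseux series with $y_j(0)=0$.}

Rotations and reflections of the $xy$ plane preserve our hypotheses and leave $\lambda_1$ unchanged. We rotate so that both $x^o$ and $y^o$ occur in the Taylor series of $S$. The diagonals cut the square $(-r,r)^2$ into four triangles, and by symmetry we need only treat $\{|y|<x<r\}$. Factor
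\begin{equation}
S=U\prod_{j=1}^{o}(y-y_j(x)),\qquad S_{yy}=V\prod_{j=o+1}^{2o-2}(y-y_j(x)). \label{fac}
\end{equation}

For small $r$, the distinct functions among $x$, $-x$ and the $\operatorname{Re}y_j(x)$ have disjoint graphs over $(0,r]$. Cut the triangle along these graphs, and also halfway between consecutive ones. This produces finitely many wedges, each parametrized by $y=\phi(x)\pm u$ with $(x,u)$ in a set
\[ W=\{(x,u):0<x<r,\ 0<u<w(x)\}. \]
Here $y=\phi(x)$ is the nearest of the graphs, so that $|y-y_j(x)|\ge u$ for every $j$. The functions $\phi$ and $w$ are real Puiseux series, independent of $r$, with $|\phi(x)|\le x$ and $0<w(x)\le x$. By \eqref{pui}, $\phi'$ is bounded and $w$ is increasing.

Fix one wedge. Replacing $y$ by $-y$ if necessary, assume that $y=\phi(x)+u$. Put $z_j=y_j-\phi$ and $F(x,u)=S(x,\phi(x)+u)$, and write
\begin{equation}
F(x,u)=F_0(x)+uF_1(x)+R(x,u),\qquad F_0(x)=F(x,0),\quad F_1(x)=F_u(x,0). \label{tay}
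\end{equation}
Then $F_0$ and $F_1$ are Puiseux series, with $F_0=O(x^o)$ and $F_1=O(x)$. To measure the last two terms of \eqref{tay}, define for $u\ge0$
\[ Q(x,u)=u^2\prod_{j>o}\big(u+|z_j(x)|\big),\qquad D(x,u)=u|F_1(x)|+Q(x,u). \]
Both are monic polynomials in $u$ of degree $o$ with nonnegative coefficients, and $Q/u^2$ and $D/u$ are nondecreasing in $u$. Both change by a bounded factor when $x$ or $u$ does.

\begin{lemma}\label{size}
{\bf a)} On the whole triangle $0<u\le x\le r$, for $0\le k\le4$ and $0\le l\le2$,
\[ x^ku^l|\partial_x^k\partial_u^lR|\lesssim Q,\qquad x^ku^l|\partial_x^k\partial_u^l(F-F_0)|\lesssim D. \]
{\bf b)} On $W$,
\[ u^2|F_{uu}|\sim Q,\qquad |F|\sim\prod_{j\le o}\big(u+|z_j|\big)\sim|F_0|+D. \]
\end{lemma}

\begin{proof}
By \eqref{pui}, applying $x^ku^l\partial_x^k\partial_u^l$ to a factor $y-y_j=u-z_j$ of \eqref{fac} gives $O(u+|z_j|)$. Applying it to $U$ or $V$ gives $O(1)$, since these are now convergent power series in $x^{1/N}$ and $u$. The product rule therefore yields
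\begin{equation}
x^k|\partial_x^kF_{uu}|\lesssim Q/u^2,\qquad u^2|F_{uu}|\lesssim\prod_{j\le o}(u+|z_j|). \label{leib}
\end{equation}
We have $R_{uu}=F_{uu}$, and $R=R_u=0$ at $u=0$. Integrating the first inequality in $u$ thus gives the bounds for $R$. Those for $F-F_0=uF_1+R$ follow by \eqref{pui}.

On $W$ we have $u\le|u-z_j|$, and hence $|u-z_j|\le u+|z_j|\le3|u-z_j|$. With \eqref{fac}, this gives the first two comparisons in b). It follows that $|F_0|\sim\prod_{j\le o}|z_j|\lesssim|F|$, and by the second inequality in \eqref{leib} that $Q\lesssim|F|$. Since $F=F_0+uF_1+O(Q)$, we also get $u|F_1|\lesssim|F|\lesssim|F_0|+D$. This proves the last comparison.
\end{proof}

The next lemma serves only to define $\delta$ and $d$.

\begin{lemma}\label{growth}
There are $\delta>0$ and $d\in\{0,1\}$ such that \eqref{sub} holds for every small $r$.
\end{lemma}

\begin{proof}
Let $m$ and $m_j$ be the leading exponents of $w$ and $z_j$, with $m_j=\infty$ if $z_j\equiv0$. All are positive. Parametrize $W$ by $x=re^{-\xi}$, $u=w(x)e^{-\eta}$, with $\xi,\eta>0$. By Lemma \ref{size}b), $|F|\sim e^{-L}$ and $d\mu\sim e^{-L'}d\xi\,d\eta$, where
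\[ L=\sum_{j\le o}\min(m\xi+\eta,\,m_j\xi),\qquad L'=\alpha L+(\beta+m+1)\xi+\eta. \]
Split the quadrant into finitely many sectors on which $L$ is linear. Since $\mu$ is finite, $L'$ is positive on both edges of each sector. A linear change of variables therefore turns the sector into the quadrant, with $L'=\xi+\eta$ and $L=a\xi+b\eta$, where $a\ge b\ge0$ and $a>0$. For $\tau\ge1$,
\[ \int_{L>\tau}e^{-\xi-\eta}\,d\xi\,d\eta=\int_0^\infty\min\big(e^{-\eta},\,e^{-\tau/a-(1-b/a)\eta}\big)\,d\eta\sim
\begin{cases}e^{-\tau/a}&\text{if }b<a,\\ \tau e^{-\tau/a}&\text{if }b=a.\end{cases} \]
Take $\tau=|\ln\epsilon|+O(1)$ and add over all sectors and wedges. This gives \eqref{sub} with $(-r,r)^2$ in place of $E_r$, first for small $\epsilon$ and then by monotonicity for all $\epsilon<\frac12$. The exponents do not depend on $r$, and each small disk lies between two such squares.
\end{proof}

\section{The phase near the edge of a wedge}

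We use the Van der Corput lemma in the following form ([S], p.~334).

\begin{lemma}\label{vdc}
Let $P$ be smooth and real-valued on a bounded interval $J$, with $|P^{(k)}|\ge M>0$. Assume that $k\ge2$, or that $k=1$ and $P'$ is monotone. Then for $\psi\in C^1(J)$,
\[ \Big|\int_Je^{iP}\psi\Big|\le c_kM^{-1/k}\Big(\sup_J|\psi|+\int_J|\psi'|\Big). \]
\end{lemma}

Since \eqref{keyeq} is trivial for $\lambda_1=0$, assume that $\lambda_1\ne0$. In the coordinates of our wedge, the phase of \eqref{T} is
\[ P(x,u)=\lambda_1F(x,u)+\lambda_2x+\lambda_3(\phi(x)+u). \]
The next lemma describes $P$ where $F_0$ dominates \eqref{tay}. The rectangle in it need not be contained in $W$.

\begin{lemma}\label{base}
There is $\kappa\in(0,1)$ such that the following holds for all small $r$. Suppose that $0<\rho\le r/2$, $h>0$ and $D(\rho,h)=\kappa|F_0(\rho)|$.

\noindent{\bf a)} We have $h\le\rho$, and $|F|\sim|F_0(\rho)|$ on $[\rho,2\rho]\times(0,h]$.

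\noindent{\bf b)} If $|\lambda_3|\le\kappa|\lambda_1|$ and $0<u\le h$, then $[\rho,2\rho]$ is a union of $O(1)$ intervals, on each of which $\rho^k|\partial_x^kP(x,u)|\gtrsim|\lambda_1F_0(\rho)|$ holds with a fixed $k\in\{2,3\}$.
\end{lemma}

\begin{proof}
The implicit constants in this proof are independent of $\kappa$. Since $h^o\le D(\rho,h)\lesssim\kappa\rho^o$, we have $h\le\rho$ for small $\kappa$. So Lemma \ref{size}a) applies on the rectangle, and gives
\begin{equation}
x^k|\partial_x^k(F-F_0)|\lesssim\kappa|F_0(\rho)|\qquad(0\le k\le4). \label{close}
\end{equation}
For small $\kappa$, the case $k=0$ proves a).

Let $p\ge2$ be the leading exponent of $F_0$. Let $q>1$ be that of $\phi(x)-\phi'(0)x$, and take $q=p$ if $\phi$ is linear. Put
\[ X=\lambda_1x^2F_0''(x),\qquad Y=\lambda_3x^2\phi''(x),\qquad M=|X(\rho)|+|Y(\rho)|. \]
Then $|X|+|Y|\sim M\gtrsim|\lambda_1F_0(\rho)|$ on $[\rho,2\rho]$. If $r$ is small in terms of $\kappa$, then \eqref{pui} and \eqref{close} give
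\begin{align*}
x^2\partial_x^2P&=X+Y+O(\kappa M),\\
x^3\partial_x^3P&=(p-2)X+(q-2)Y+O(\kappa M),\\
x^4\partial_x^4P&=O(M).
\end{align*}
If $p\ne q$, the two linear forms in $(X,Y)$ on the right are independent. If $p=q$, the hypothesis on $\lambda_3$ gives $|Y|\lesssim\kappa|X|$. In either case, for small $\kappa$,
\[ |\rho^2\partial_x^2P|+|\rho^3\partial_x^3P|\gtrsim M. \]
Both $\rho^2\partial_x^2P$ and $\rho^3\partial_x^3P$ have $x$-derivative $O(M/\rho)$. So if $c$ is a small constant, then on any subinterval of length $c\rho$ one of them stays $\gtrsim M$ in absolute value.
\end{proof}

We now fix $\kappa$ and allow constants to depend on it. Since $\nabla S(0,0)=0$, we may take $r$ so small that also $|F_u|\le\kappa/2$ on $W$.

\section{Proofs of Theorems 1.1 and 1.2}

Dividing $g$ and $K$ by $A$, we may assume that $A=1$. The integral \eqref{T} converges absolutely, so for Theorem \ref{key} it suffices to bound the contribution of our fixed wedge.

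\noindent{\bf Division into rectangles.}
For each $\rho\in\{r/2,r/4,\dots\}$ we cut the strip $\{\rho<x<2\rho,\ u>0\}$ into open rectangles. If $F_0\not\equiv0$, let $h_0>0$ be the solution of $D(\rho,h_0)=\kappa|F_0(\rho)|$ and cut at the heights $h_0,2h_0,4h_0,\dots$. We call $(\rho,2\rho)\times(0,h_0)$ a \emph{base rectangle}. If $F_0\equiv0$, cut at all heights $2^n$ with $n\in\mathbf{Z}$; there is then no base rectangle.

Let $B$ be one of the rectangles that meet $W$. Let $u=h$ be its top edge, and put
\[ t=D(\rho,h),\qquad\Lambda=|\lambda_1|t. \]
By construction $h\le4\rho$ and $|F_0(\rho)|\lesssim t\lesssim h$. On $B\cap W$ we have
\begin{equation}
|F|\sim t,\qquad\rho|F_x|+h|F_u|\lesssim t. \label{Ft}
\end{equation}
The first statement comes from Lemma \ref{base}a) for base rectangles and from Lemma \ref{size}b) for the others. The second holds because Lemma \ref{size}a) gives $x|F_x|\lesssim|F_0|+D\lesssim t$ and $|F_u|\lesssim D/u\lesssim t/h$.

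Let $T_B$ be the part of \eqref{T} coming from $B\cap W$. We will show that
\begin{equation}
|T_B|\lesssim\rho h\cdot t^{\alpha}\rho^{\beta}\min(1,\Lambda^{-\gamma}). \label{box}
\end{equation}

\noindent{\bf The estimate on one rectangle.}
By \eqref{gK}, \eqref{Ft} and the boundedness of $\phi'$, the amplitude $\Psi=g(F)K(x,\phi(x)+u)$ satisfies
\[ |\Psi|+\rho|\Psi_x|+h|\Psi_u|\lesssim t^{\alpha}\rho^{\beta}\qquad\text{on }B\cap W. \]
Substituting $x=\rho s$ and $u=hv$, we obtain $T_B=\rho h\cdot t^\alpha\rho^\beta I$, where
\[ I=\int_\Omega e^{iP}\psi\,ds\,dv,\qquad\Omega\subset(1,2)\times(0,1),\qquad|\psi|+|\nabla\psi|\lesssim1. \]
Thus $|I|\lesssim1$, and it remains to prove that $|I|\lesssim\Lambda^{-\gamma}$ when $\Lambda\ge1$. Since $w$ is increasing, the horizontal and vertical sections of $\Omega$ are intervals. By Lemma \ref{size}b), $P_{vv}\ne0$ on $\Omega$, so $P_v$ is monotone on each vertical section. Let $\sigma\in(0,\frac12)$ be a small constant, to be fixed in Case 2.

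\noindent{\bf Case 1.} $|\lambda_3|>\kappa|\lambda_1|$.

Here $|P_v|=h|\lambda_1F_u+\lambda_3|\ge\frac12\kappa|\lambda_1|h\gtrsim\Lambda$. Lemma \ref{vdc} in the $v$ variable gives $|I|\lesssim\Lambda^{-1}\le\Lambda^{-\gamma}$.

\noindent{\bf Case 2.} $Q(\rho,h)\le\sigma t$.

Here $h|F_1(\rho)|\ge t/2$. The leading exponent of $F_1$ is positive, so $\rho h|F_1'(x)|\gtrsim t$ by \eqref{pui}. On the other hand, Lemma \ref{size}a) gives $\rho h|R_{xu}|\lesssim hQ(x,u)/u\lesssim Q(\rho,h)\le\sigma t$. Fixing $\sigma$ small enough, we get
\[ |P_{sv}|=|\lambda_1|\,\rho h\,|F_1'+R_{xu}|\gtrsim\Lambda. \]
Hence the part of $\Omega$ where $|P_v|\le\Lambda^{1/2}$ has horizontal sections of length $O(\Lambda^{-1/2})$. The rest of $\Omega$ meets each vertical line in at most two intervals, and on these Lemma \ref{vdc} applies with $k=1$ and $M=\Lambda^{1/2}$. Altogether $|I|\lesssim\Lambda^{-1/2}\le\Lambda^{-\gamma}$.

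\noindent{\bf Case 3.} $|\lambda_3|\le\kappa|\lambda_1|$ and $Q(\rho,h)>\sigma t$.

Since $Q(\rho,hv)\ge v^oQ(\rho,h)$ for $0<v<1$, Lemma \ref{size}b) gives
\begin{equation}
|P_{vv}|\sim|\lambda_1|v^{-2}Q(\rho,hv)\gtrsim\Lambda v^{o-2}. \label{vv}
\end{equation}
If $B$ is not a base rectangle, then $v>\frac12$ on $\Omega$, and Lemma \ref{vdc} gives $|I|\lesssim\Lambda^{-1/2}\le\Lambda^{-\gamma}$. If $B$ is a base rectangle, split $\Omega$ at the height $v_0=\Lambda^{-1/(3o)}$. Above $v_0$, apply Lemma \ref{vdc} in $v$, using \eqref{vv}. Below $v_0$, apply it in $s$, using Lemma \ref{base}b); each horizontal integral is then $O(\Lambda^{-1/2}+\Lambda^{-1/3})=O(\Lambda^{-1/3})$. The result is
\[ |I|\lesssim(\Lambda v_0^{o-2})^{-1/2}+v_0\Lambda^{-1/3}=2\Lambda^{-\gamma}. \]
This completes the proof of \eqref{box}.

\noindent{\bf Proof of Theorem \ref{key}.}
To each $B$ we attach a rectangle $B^*$ of area $\sim\rho h$ on all of which $|F|\sim t$. For a base rectangle take $B^*=B$, as Lemma \ref{base}a) allows. Any other $B$ has $h/2<w(2\rho)\lesssim w(\rho)$, because it meets $W$. So for a fixed small $c>0$, the rectangle $B^*=\{(x,cu):(x,u)\in B\}$ lies in $W$, and $|F|\sim t$ on it by Lemma \ref{size}b). Now \eqref{box} becomes
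\[ |T_B|\lesssim\int_{B^*}\min\big(1,|\lambda_1F|^{-\gamma}\big)\,|F|^{\alpha}x^{\beta}\,dx\,du. \]
The $B^*$ of each of the two kinds are pairwise disjoint, so no point lies in more than two of them. All lie in $\{0<u\le x<r\}$. There $y=\phi(x)+u$ satisfies $|y|\le2x$, so that $(x,y)\in E_{3r}$ and $|F|^\alpha x^\beta\,dx\,du\sim d\mu$. Adding over all $B$, and then over the finitely many wedges, gives \eqref{keyeq}. \qed

\noindent{\bf Proof of Theorem \ref{main}.}
Fix $r$ so small that Theorem \ref{key} holds, $\mu(E_{3r})$ is finite, and \eqref{sub} holds on $E_{3r}$. For $|\lambda_1|\le4$ the bound $|T(\lambda)|\le\mu(E_r)$ suffices. For $|\lambda_1|>4$, let $\epsilon$ run over those numbers $2^n/|\lambda_1|$, $n\ge0$, that are less than $\frac12$. Splitting the integral in \eqref{keyeq} at the levels $|S|=\epsilon$ and using \eqref{sub}, we get
\[ |T(\lambda)|\lesssim|\lambda_1|^{-\gamma}\Big(1+\sum_{\epsilon}\epsilon^{\delta-\gamma}|\ln\epsilon|^d\Big). \]
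The sum is $O(|\lambda_1|^{\gamma-\delta}(\ln|\lambda_1|)^d)$ if $\delta<\gamma$, is $O(1)$ if $\delta>\gamma$, and is $O((\ln|\lambda_1|)^{d+1})$ if $\delta=\gamma$. These are parts a), b) and c). \qed

\section{References}
\setlength{\parindent}{0pt}

[BKn] E. Brieskorn, H. Kn\"orrer, {\it Plane Algebraic Curves}, Birkh\"auser, Basel, 1986.

[DeW] S. Dendrinos, J. Wright, {\it Fourier restriction to polynomial curves I: a geometric inequality}, Amer. J. Math. {\bf 132} (2010), 1031--1076.

[Du] J. J. Duistermaat, {\it Oscillatory integrals, Lagrange immersions and unfolding of singularities}, Comm. Pure Appl. Math. {\bf 27} (1974), 207--281.

[G1] M. Greenblatt, {\it Resolution of singularities in two dimensions and the stability of integrals}, Adv. Math. {\bf 226} (2011), 1772--1802.

[G2] M. Greenblatt, {\it Estimates for Fourier transforms of surface measures in $\R^3$ and PDE applications}, Rev. Mat. Iberoam. {\bf 32} (2016), 419--446.

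[G3] M. Greenblatt, {\it Uniform bounds for Fourier transforms of surface measures in $\R^3$ with nonsmooth density}, Trans. Amer. Math. Soc. {\bf 368} (2016), 6601--6625; arXiv:1401.7969.

[G4] M. Greenblatt, {\it Smooth and singular maximal averages over 2D hypersurfaces and associated Radon transforms}, arXiv:1703.00637.

[G5] M. Greenblatt, {\it Fourier decay and $L^p$ Sobolev smoothing for weighted hypersurface measures in $\R^3$}, arXiv:2606.30446.

[IKeM] I. Ikromov, M. Kempe, D. M\"uller, {\it Estimates for maximal functions associated with hypersurfaces in $\R^3$ and related problems of harmonic analysis}, Acta Math. {\bf 204} (2010), 151--271.

[IM] I. Ikromov, D. M\"uller, {\it Uniform estimates for the Fourier transform of surface carried measures in $\R^3$ and an application to Fourier restriction}, J. Fourier Anal. Appl. {\bf 17} (2011), 1292--1332.

[K] V. N. Karpushkin, {\it A theorem concerning uniform estimates of oscillatory integrals when the phase is a function of two variables}, J. Soviet Math. {\bf 35} (1986), 2809--2826.

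[PS] D. H. Phong, E. M. Stein, {\it The Newton polyhedron and oscillatory integral operators}, Acta Math. {\bf 179} (1997).

[PSSt] D. H. Phong, E. M. Stein, J. Sturm, {\it On the growth and stability of real-analytic functions}, Amer. J. Math. {\bf 121} (1999), 519--554.

[Pr] M. Pramanik, {\it Convergence of two-dimensional weighted integrals}, Trans. Amer. Math. Soc. {\bf 354} (2002), 1651--1665.

[PrY] M. Pramanik, C. W. Yang, {\it Decay estimates for weighted oscillatory integrals in $\R^2$}, Indiana Univ. Math. J. {\bf 53} (2004), 613--645.

[S] E. M. Stein, {\it Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, Princeton, NJ, 1993.

[V] A. N. Varchenko, {\it Newton polyhedra and estimation of oscillating integrals}, Funct. Anal. Appl. {\bf 10} (1976), 175--196.

\end{document}
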